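\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ext}{\partial_{\mathrm{e}}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\title{A direct construction of just-infinite AF-algebras with a given trace simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

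\begin{document}

\maketitle

\begin{abstract}
R\o rdam proved that the trace simplices of unital separable residually finite dimensional just-infinite \Cs s are exactly the infinite dimensional metrizable Choquet simplices, and that AF-algebras with Bratteli diagrams of a special triangular form suffice to realize them. We give a short proof which needs neither the Lazar--Lindenstrauss theorem nor an approximate intertwining. The Bratteli diagram is read off from partitions of unity on the simplex itself, and these are obtained from Edwards' separation theorem. The construction also allows us to prescribe the extremal traces of type~I, as any dense sequence of extreme points.
\end{abstract}

\section{Introduction}

A \Cs{} is \emph{just-infinite} if it has infinite dimension while all its non-zero closed two-sided ideals have finite codimension. Grigorchuk, Musat and R\o rdam, \cite{GMR}, who introduced the notion, found an AF-algebra which is just-infinite and also residually finite dimensional (RFD), meaning that its finite dimensional representations separate points. R\o rdam, \cite[Theorem 3.4]{Ror}, then showed that such AF-algebras realize all infinite dimensional metrizable Choquet simplices as their trace simplices. In his Bratteli diagrams each row repeats the previous one and has one additional vertex, which is joined to every vertex of the previous row.

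The proof in \cite{Ror}, which is the only one we know of, has two stages. First, the representation theorem of Lazar and Lindenstrauss, \cite[Corollary to Theorem 5.2]{LL}, presents the simplex as an inverse limit of finite dimensional simplices along surjections. The coefficients of these surjections may be zero or irrational, so they need not come from a diagram of the required kind. In the second stage they are perturbed, and an approximate intertwining shows that the limit is unaffected. The same perturbation principle is found in \cite[Theorem 4.7]{LOS} and \cite[Section 2.2]{CRL}.

In Section~\ref{sec:simplex} we prove R\o rdam's theorem without either stage. We fix a dense sequence of extreme points of the simplex, and construct nested affine partitions of unity which peak at the first few points and are positive and rational at all the later ones. Once denominators are cleared, these values are the multiplicities in the diagram, and the homeomorphism onto the trace simplex is given by a formula. To refine a partition one has to solve finitely many linear inequalities depending on a point of the simplex, and we show in Section~\ref{sec:prelim} that it is enough to solve them at each point separately. The only results of convexity theory that we quote are the Krein--Milman theorem and Edwards' separation theorem, and no result of \cite{GMR} or \cite{Ror} is used in the proof. In Section~\ref{sec:example} we note that the chosen extreme points become precisely the extremal traces of type~I.

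Several of the ideas have older sources. Peaked partitions of unity, and their refinement one dimension at a time, go back to Michael and Pe\l czy\'nski, \cite{MP1,MP2}. The plan of enlarging such a system by means of an affine selection is that of \cite{LL}. Without its strictness and rationality clauses, Lemma~\ref{lm:system} is a polyhedral case of Lazar's selection theorem, \cite{Laz}; we prove it by Fourier--Motzkin elimination. The form of the diagrams, the formula relating multiplicities to traces, and the easy implications in Theorem~\ref{thm:main} are taken from \cite{GMR,Ror}. Our contribution is to carry positivity and rationality through the selection step, so that nothing has to be repaired afterwards.

\section{Preliminaries} \label{sec:prelim}

Let $\Delta$ be an infinite dimensional metrizable Choquet simplex, and let $\Aff(\Delta)$ be the separable Banach space of real continuous affine functions on $\Delta$. The extreme boundary $\ext\Delta$ is infinite and separable. Fix any sequence $x_0,x_1,x_2,\dots$ of distinct extreme points which is dense in $\ext\Delta$, and put
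$$F_n=\mathrm{conv}\{x_0,\dots,x_n\},\qquad Y_n=\ext\Delta\setminus\{x_0,\dots,x_n\}.$$
By the Krein--Milman theorem, $\bigcup_n F_n$ is dense in $\Delta$.

\begin{theorem}[Edwards, \cite{Edw}; see {\cite[Theorem II.3.10]{Alf}}] \label{thm:Edwards}
Let $\alpha\le\beta$ be real functions on $\Delta$, with $\alpha$ convex and upper semicontinuous, and $\beta$ concave and lower semicontinuous. Then $\alpha\le h\le\beta$ for some $h\in\Aff(\Delta)$.
\end{theorem}

\noindent At each of finitely many extreme points $y$ one can moreover prescribe $h(y)$ to be any $s\in[\alpha(y),\beta(y)]$. Indeed, the hypotheses still hold when $\alpha(y)$ and $\beta(y)$ are both changed to $s$. We use the theorem in this form.

\begin{lemma} \label{lm:scalar}
Let $\alpha\le\beta$ be continuous functions on $\Delta$, with $\alpha$ convex and $\beta$ concave. Let $N\ge0$, suppose that $\alpha<\beta$ on $Y_N$, and let $s_l\in[\alpha(x_l),\beta(x_l)]$, for $l\le N$. Then there is $h\in\Aff(\Delta)$ such that $\alpha\le h\le\beta$, both inequalities are strict on $Y_N$, and
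$$h(x_l)=s_l\quad(l\le N),\qquad h(x_l)\in\Q\quad(l>N).$$
\end{lemma}

\begin{proof}
The functions in $\Aff(\Delta)$ which lie between $\alpha$ and $\beta$ and equal $s_l$ at $x_l$, for $l\le N$, form a non-empty bounded closed convex set $C$. Take a dense sequence $\{c_k\}_{k=1}^\infty$ in $C$, and put $c=\sum_{k}2^{-k}c_k\in C$. If $y\in Y_N$, then the values $c_k(y)$ are dense in $[\alpha(y),\beta(y)]$, by Theorem~\ref{thm:Edwards}. Hence $\alpha<c<\beta$ on $Y_N$.

For each $l>N$, the same theorem gives $w_l\in\Aff(\Delta)$, with $0\le w_l\le\beta-c$, which vanishes at $x_0,\dots,x_{l-1}$ and is positive at $x_l$. Put
$$h=c+\sum_{l>N}\delta_lw_l,\qquad 0\le\delta_l\le2^{-l-1}.$$
Then $h\in C$ and $c\le h\le(c+\beta)/2$, so $\alpha<h<\beta$ on $Y_N$. The value $h(x_l)$ depends only on $\delta_{N+1},\dots,\delta_l$, and is strictly increasing in $\delta_l$. So we can choose the numbers $\delta_l$ one after another to make each $h(x_l)$, $l>N$, rational.
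\end{proof}

\noindent Consider now finitely many inequalities in an unknown $t\in\R^d$,
\begin{equation} \label{eq:general}
\sum_{i=1}^d c_{\nu,i}\,t_i\le b_\nu(y),
\end{equation}
where $c_{\nu,i}\in\R$, $b_\nu\in\Aff(\Delta)$, and $y\in\Delta$ is a parameter. A solution is called \emph{strict} if it makes all the inequalities strict.

\begin{lemma} \label{lm:system}
Suppose that the solution set of \eqref{eq:general} is non-empty and bounded at each $y\in\Delta$, and that there is a strict solution at each $y\in Y_N$. Let $s_l$ be a solution at $x_l$, for $l\le N$. Then there is a continuous affine map $q\colon\Delta\to\R^d$ such that $q(y)$ is a solution at each $y\in\Delta$, it is strict when $y\in Y_N$, and
$$q(x_l)=s_l\quad(l\le N),\qquad q(x_l)\in\Q^d\quad(l>N).$$
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write $t=(t',t_d)$. Each inequality involving $t_d$ can be written as $\alpha_\mu(y,t')\le t_d$ or as $t_d\le\beta_\nu(y,t')$, with $\alpha_\mu,\beta_\nu$ continuous and affine, and both kinds occur by boundedness. Replace these by the inequalities $\alpha_\mu(y,t')\le\beta_\nu(y,t')$, for all pairs $\mu,\nu$, and keep those that do not involve $t_d$. The new system has the form \eqref{eq:general}, and $t'$ is a (strict) solution of it if and only if it extends to a (strict) solution of the old one. The induction hypothesis therefore gives a map $q'\colon\Delta\to\R^{d-1}$ for the new system and the vectors $s_l'$. Now apply Lemma~\ref{lm:scalar} to
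$$\alpha(y)=\max_\mu\alpha_\mu(y,q'(y)),\qquad\beta(y)=\min_\nu\beta_\nu(y,q'(y)),$$
and the last coordinates of the vectors $s_l$, and put $q=(q',h)$.
\end{proof}

\section{The trace simplex of a just-infinite AF-algebra} \label{sec:simplex}

We keep the notation of the previous section.

\begin{definition}
An \emph{$n$-partition} is a tuple $p=(p_0,\dots,p_n)$ in $\Aff(\Delta)$, with sum $1$, such that, for each $j$,
$$p_j(x_l)=\delta_{j,l}\quad(l\le n),\qquad p_j(x_l)\in\Q\quad(l>n),\qquad p_j>0\ \text{ on }Y_n.$$
An $N$-partition $q$, where $N\ge n$, \emph{refines} $p$ if $\mathrm{span}\,p\subseteq\mathrm{span}\,q$. Evaluating at $x_0,\dots,x_N$, we see that this is equivalent to
\begin{equation} \label{eq:refine}
p_j=q_j+\sum_{i=n+1}^Np_j(x_i)\,q_i,\qquad j=0,\dots,n.
\end{equation}
\end{definition}

\noindent By the Krein--Milman theorem, $p_j\ge0$ on $\Delta$. The zero set of $p_j$ is thus a closed face, whose extreme points must be among $x_0,\dots,x_n$. Hence $p_j>0$ on all of $\Delta\setminus F_n$.

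\begin{lemma} \label{lm:refine}
Let $p$ be an $n$-partition, let $f\in\Aff(\Delta)$, and let $\ep>0$. For some $N>n$ there is an $N$-partition $q$ refining $p$ such that $\mathrm{dist}(f,\mathrm{span}\,q)\le\ep$.
\end{lemma}

\begin{proof}
After subtracting $\sum_{j\le n}f(x_j)p_j$ we may assume that $f$ vanishes on $F_n$. For $N>n$, consider the following system in the unknowns $t_{n+1},\dots,t_N$:
\begin{equation} \label{eq:system}
t_i\ge0,\qquad\sum_{i=n+1}^Np_j(x_i)\,t_i\le p_j(y)\quad(j\le n),\qquad\Big|f(y)-\sum_{i=n+1}^Nf(x_i)\,t_i\Big|\le\ep.
\end{equation}
It has the form \eqref{eq:general}. Summing over $j$ gives $\sum_it_i\le1$, so its solution sets are bounded. Let $U_N$ be the set of $y\in\Delta$ at which there is a solution with the second and third conditions strict. The sets $U_N$ are open and increase with $N$. At a point of $U_N$ there is a strict solution, since each $t_i$ can be increased slightly.

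Every $y\notin F_n$ lies in some $U_N$. Indeed, all $p_j(y)$ are positive, so if $0<\lambda<1$ is close enough to $1$, then
$$\lambda p_j(z)<p_j(y)\quad(j\le n),\qquad|f(y)-\lambda f(z)|<\ep$$
hold for $z=y$. By density they hold for some convex combination $z=\sum_{i=0}^N\gamma_ix_i$, with $N>n$, and we can take $t_i=\lambda\gamma_i$.

The compact set $\{|f|\ge\ep\}$ is disjoint from $F_n$, and so is contained in a single $U_N$. Fix this $N$. At a point $y$ with $|f(y)|<\ep$ we have the solution $t=0$, which also shows that $y\in U_N$ if $y\notin F_n$. Thus \eqref{eq:system} is solvable everywhere, and strictly so outside $F_n$, in particular on $Y_N$. At $x_l$, for $l\le N$, it has the solution $t_i=\delta_{i,l}$.

Let $q_{n+1},\dots,q_N\in\Aff(\Delta)$ be the coordinates of the map given by Lemma~\ref{lm:system}, and define $q_0,\dots,q_n$ by \eqref{eq:refine}. These $N+1$ functions add up to $1$, satisfy $q_i(x_l)=\delta_{i,l}$ for $l\le N$, and are rational at every $x_l$. They are positive on $Y_N$, because the first two conditions in \eqref{eq:system} are strict there. So $q$ is an $N$-partition refining $p$, and the third condition says that $\|f-\sum_{i>n}f(x_i)q_i\|\le\ep$.
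\end{proof}

\begin{proposition} \label{prop:chain}
There are $n$-partitions $p^{(n)}$, $n\ge0$, each refining the previous one, whose members together span a dense subspace of $\Aff(\Delta)$.
\end{proposition}

\begin{proof}
Take a dense sequence $\{f_k\}_{k=1}^\infty$ in $\Aff(\Delta)$. Start with $p^{(0)}=(1)$, and apply Lemma~\ref{lm:refine} repeatedly, with $f=f_k$ and $\ep=1/k$ at the $k$th step. This gives $p^{(n)}$ for infinitely many $n$, with dense span. To fill in the gaps, it suffices to insert an $(N-1)$-partition between an $n$-partition $p$ and an $N$-partition $q$ refining it, whenever $N>n+1$. Put
$$\xi_i=\eta\quad(n<i<N),\qquad\xi_j=p_j(x_N)-\eta\sum_{n<i<N}p_j(x_i)\quad(j\le n),$$
where $\eta>0$ is rational and so small that every $\xi_j$ is positive. The numbers $\xi_0,\dots,\xi_{N-1}$ are positive rationals with sum $1$. Hence the functions $r_i=q_i+\xi_iq_N$, $i<N$, form an $(N-1)$-partition, which is refined by $q$. It refines $p$, since \eqref{eq:refine} gives $p_j=r_j+\sum_{n<i<N}p_j(x_i)r_i$.
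\end{proof}

\noindent We turn to the algebras, which are those of \cite[Section 3]{Ror}. Given integers $k_0\ge1$ and $m_j^{(n)}\ge1$, for $0\le j\le n$, put $k_{n+1}=\sum_{j=0}^nm_j^{(n)}k_j$ and $\cA_n=M_{k_0}\oplus\dots\oplus M_{k_n}$. Embed $\cA_n$ unitally in $\cA_{n+1}$ by
\begin{equation} \label{eq:embedding}
(a_0,\dots,a_n)\mapsto(a_0,\dots,a_n,a_{n+1}),\qquad a_{n+1}=\bigoplus_{j=0}^n\big(a_j\otimes1_{m_j^{(n)}}\big),
\end{equation}
and let $\cA$ be the inductive limit. It is a unital, separable, infinite dimensional AF-algebra. The $j$th coordinate maps on the algebras $\cA_n$, $n\ge j$, are compatible, and extend to a representation $\pi_j\colon\cA\to M_{k_j}$.

\begin{lemma} \label{lm:ji}
The AF-algebra $\cA$ is RFD and just-infinite.
\end{lemma}

\begin{proof}
The representation $\bigoplus_j\pi_j$ is isometric on each $\cA_n$, and hence on $\cA$. So $\cA$ is RFD. A non-zero closed two-sided ideal $I$ contains a non-zero element $a$ of some $\cA_n$, as otherwise the quotient map would be isometric. Since all multiplicities are positive, the last coordinate of $a$ in $\cA_l$ is non-zero, for every $l>n$. Hence $I$ contains the last summand of $\cA_l$. This summand and $\cA_{l-1}$ span $\cA_l$, so $\cA_l\subseteq\cA_n+I$ by induction. The finite dimensional image of $\cA_n$ is therefore dense in $\cA/I$, and thus equal to it.
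\end{proof}

\noindent We write $T(\cB)$ for the simplex of tracial states on a unital \Cs{} $\cB$, and $\tr$ for the normalized trace on a matrix algebra.

\begin{theorem}[R\o rdam] \label{thm:main}
For a metrizable Choquet simplex $\Delta$, the conditions below are equivalent, where $\cong$ denotes affine homeomorphism:
\begin{enumerate}
\item $\Delta$ has infinite dimension.
\item $\Delta\cong T(\cB)$, for some unital separable RFD \Cs{} $\cB$ of infinite dimension.
\item $\Delta\cong T(\cB)$, for some unital separable RFD just-infinite \Cs{} $\cB$.
\item $\Delta\cong T(\cA)$, for some unital separable RFD just-infinite AF-algebra $\cA$ given by \eqref{eq:embedding}, with all $m_j^{(n)}\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iv). Take partitions $p^{(n)}$ as in Proposition~\ref{prop:chain}. The numbers $p_j^{(n)}(x_{n+1})$ are positive rationals. Put $k_0=1$, and choose successively integers $k_{n+1}\ge1$ such that
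$$m_j^{(n)}:=\frac{k_{n+1}}{k_j}\,p_j^{(n)}(x_{n+1}),\qquad j=0,\dots,n,$$
are integers. Then $m_j^{(n)}\ge1$ and $\sum_jm_j^{(n)}k_j=k_{n+1}$, so these data define an AF-algebra $\cA$ as above, which is RFD and just-infinite by Lemma~\ref{lm:ji}. For $y\in\Delta$, define a tracial state on $\cA_n$ by
\begin{equation} \label{eq:trace}
\tau_y(a_0,\dots,a_n)=\sum_{j=0}^np_j^{(n)}(y)\,\tr(a_j).
\end{equation}
By \eqref{eq:embedding} and \eqref{eq:refine} we have
$$\tr(a_{n+1})=\sum_{j=0}^np_j^{(n)}(x_{n+1})\,\tr(a_j),\qquad p_j^{(n)}=p_j^{(n+1)}+p_j^{(n)}(x_{n+1})\,p_{n+1}^{(n+1)}.$$
So the formulas \eqref{eq:trace} for $n$ and $n+1$ agree on $\cA_n$, and we obtain $\tau_y\in T(\cA)$.

The map $y\mapsto\tau_y$ is affine and weak$^*$ continuous. It is injective, because $\tau_y$ determines all the numbers $p_j^{(n)}(y)$, and the functions $p_j^{(n)}$ have dense span. Every tracial state on $\cA_n$ has the form $\sum_j\gamma_j\tr(a_j)$, and so is the restriction of $\tau_y$, for $y=\sum_j\gamma_jx_j\in F_n$. The range of the map is therefore dense in $T(\cA)$. Since $\Delta$ is compact, the map is an affine homeomorphism onto $T(\cA)$.

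It is clear that (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii).

(ii) $\Rightarrow$ (i). The finite dimensional irreducible representations of $\cB$ fall into infinitely many equivalence classes, since otherwise $\cB$ would embed in a finite dimensional algebra. The direct sum of finitely many inequivalent ones maps $\cB$ onto the direct sum of the corresponding matrix algebras. Their normalized traces are thus linearly independent, and $T(\cB)$ has infinite dimension.
\end{proof}

\begin{remark}
The simplex $T(\cA)$ is the inverse limit of the $n$-dimensional simplices $T(\cA_n)$ along the restriction maps, which are surjective. So the argument also proves the Lazar--Lindenstrauss theorem for simplices, directly with positive rational coefficients.
\end{remark}

\section{An example} \label{sec:example}

An extremal trace is said to be of type I or of type II$_1$ according to the type of the finite factor generated by its GNS representation. For algebras given by \eqref{eq:embedding}, it is shown in \cite[Section 3]{Ror} that the extremal traces of type I form a countable dense subset of the extreme boundary. Our construction shows that every such subset occurs.

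\begin{proposition} \label{prop:types}
Let $\cA$ be the algebra constructed in the proof of Theorem~\ref{thm:main} from the sequence $\{x_j\}_{j=0}^\infty$, and let $y\in\ext\Delta$. Then $\tau_y$ is of type~I if $y=x_j$ for some $j$, and of type~II$_1$ otherwise.
\end{proposition}

\begin{proof}
By \eqref{eq:trace}, $\tau_{x_j}=\tr\circ\pi_j$. If $y$ is none of the points $x_j$, then $\tau_y$ takes the value $p_l^{(l)}(y)>0$ on the unit of the last summand of $\cA_l$, for every $l$. We saw in the proof of Lemma~\ref{lm:ji} that each non-zero closed two-sided ideal contains one of these units. The GNS representation of $\tau_y$ is therefore faithful, so the finite factor it generates has infinite dimension.
\end{proof}

\begin{example}
Let $\Delta$ be the simplex of probability measures on the compact space $\N\cup\{\infty\}$, and identify this space with $\ext\Delta$. If $\{x_j\}$ enumerates $\N$, we get an RFD just-infinite AF-algebra with a single extremal trace of type II$_1$, as is the case for the algebra of \cite{GMR}, see \cite[Example 4.3]{Ror}. If $\{x_j\}$ enumerates $\N\cup\{\infty\}$, we get one with the same trace simplex, all of whose extremal traces are of type I.
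\end{example}

\end{document}
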